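\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cN{\mathscr N}
\newcommand\cO{\mathscr O}
\newcommand\cP{\mathscr P}
\newcommand\fb{\mathfrak b}
\newcommand\fm{\mathfrak m}
\newcommand\one{\mathbf 1}
\newcommand\HA{H_A(\beta)}
\newcommand\inww{\mathrm{in}_{(-w,w)}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
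\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Nilsson solutions without regularity or convexity hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be any left ideal of finite holonomic rank in the Weyl algebra.
We prove that every solution of a generic Gr\"obner degeneration of $I$
lifts to a formal Nilsson solution of $I$. These series converge and span
the holomorphic solutions if and only if the degeneration preserves the
rank. For an $A$-hypergeometric system with arbitrary matrix and parameter,
this happens exactly when the origin is a vertex of every maximal simplex
in the triangulation defined by the weight. This removes the strong
convexity hypothesis from a theorem of Dickenstein, Mart\'{\i}nez and
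Matusevich, and gives its optimal range of weights. We also find the exact
domain of convergence of every logarithmic $A$-hypergeometric series.
\end{abstract}

\maketitle

\section{Introduction}

Near a regular singular point, a linear ordinary differential equation is
solved by starting from its indicial equation and adding corrections one
order at a time. Saito, Sturmfels and Takayama carried this method over to
regular holonomic left ideals $I$ in the Weyl algebra, in Sections~2.5
and~2.6 of~\cite{SST}. The indicial equation is replaced by the initial
ideal $\inww(I)$ for a generic weight vector $w$. The output spans the space
$\cN_w(I)$ of \emph{Nilsson solutions} in the direction of $w$.
Regularity is used to ensure that the corrections exist and that the
resulting series converge. We show here that the corrections always exist,
and that the series converge as soon as there are $\rank(I)$ independent
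ones.

Our main application is to the following systems, which are holonomic by
Theorem~3.9 in~\cite{Ado}.

\begin{definition}
Let $D=\CC\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ and
$\theta_j=x_j\partial_j$. Let $A$ be a $d\times n$ integer matrix whose
columns $a_1,\dots,a_n$ generate $\ZZ^d$, and let $\beta\in\CC^d$. The
\textbf{$A$-hypergeometric system} $\HA$ is the left ideal generated by the
binomials $\partial^{r_+}-\partial^{r_-}$, for $r=r_+-r_-\in\ker_\ZZ(A)$,
and by the $d$ entries of $A\theta-\beta$.
\end{definition}

Write $\one=(1,\dots,1)$. Dickenstein, Mart\'{\i}nez and Matusevich
proved the following in Theorem~6.4 of~\cite{DMM}, extending a result of
Ohara and Takayama~\cite{OT} for generic $\beta$. If the cone $\pos(A)$ over
the columns of $A$ is strongly convex and $w$ is a perturbation of $\one$,
then $\dim\cN_w(\HA)=\rank(\HA)$, and the Nilsson solutions converge on some
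common open set. They compare $\HA$ with a homogenized system, which is
regular. Strong convexity enters through a theorem of Berkesch stating that
the two systems have the same rank. This approach was extended to binomial
$D$-modules in~\cite{BMW}.

For other weights, the equality $\dim\cN_w(\HA)=\rank(\inww(\HA))$ was proved
in~\cite{DMM} for generic $\beta$, and by Fern\'andez-Fern\'andez~\cite{FF2}
when $\beta$ is not rank-jumping. She also counted the convergent Nilsson
solutions for generic $\beta$, and obtained a lower bound for all $\beta$.
For strongly convex cones, the rank of the initial ideal is a multiplicity
in a characteristic cycle; the dependence of such multiplicities on $\beta$
is studied in~\cite{BF,Tan}. Recently Okuyama~\cite{Oku} described the
formal logarithmic solutions, for all $A$ and $\beta$, by means of modules
of finite length, and related them to Gr\"obner deformations. We claim no
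novelty for purely formal statements about $\HA$. On the analytic side,
Nilsson, Passare and Tsikh~\cite{NPT} described the domains of convergence
of $\Gamma$-series in terms of amoebas, and a domain of convergence that
does not depend on $\beta$ is given in~\cite{BFM} for regular systems.

Less is known for general irregular ideals. Aroca and Cano~\cite{AC}
construct formal solutions of a single linear equation with exponents in a
cone. Steiner~\cite{Ste} characterizes regular meromorphic connections by
the invariance of the rank under Gr\"obner degeneration, and also by the
number of Nilsson solutions, when all points and directions are considered
together.

Our results concern one direction at a time. For \emph{every} left ideal $I$
of finite rank and every weight vector $w$, we prove that
\[
\dim\cN_w(I)=\rank(\inww(I)).
\]
If this number equals $\rank(I)$, then all Nilsson solutions converge.
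For \emph{every} $A$ and $\beta$, and weight vectors of any sign, we then
prove that
\[
\dim\cN_w(\HA)=\rank(\HA)\quad\Longleftrightarrow\quad w\text{ is central}.
\]
Here $w$ is called central if the origin is a vertex of every maximal
simplex in the triangulation of $\{0,a_1,\dots,a_n\}$ with heights $(0,w)$.
Perturbations of $\one$ are central. For generic $\beta$ and positive $w$,
this equivalence is Corollary~4.13 in~\cite{DMM}. Finally, we replace the
unspecified open set in the theorem of~\cite{DMM} by the exact domain of
convergence.

Section~\ref{sec:formal} contains the lifting result,
Theorem~\ref{thm:lift}, and Section~\ref{sec:fuchs} contains the convergence
criterion, Theorem~\ref{thm:fuchs}. Both deal with arbitrary ideals of
finite rank. In Section~\ref{sec:supports} we describe the supports of
logarithmic solutions of $\HA$. Their domains of convergence are found in
Section~\ref{sec:domains} (Theorem~\ref{thm:domain}), which also counts the
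convergent Nilsson solutions for all $A$, $\beta$ and $w$
(Corollary~\ref{cor:convergent}). The strengthened form of the theorem
of~\cite{DMM} is Theorem~\ref{thm:main}, in Section~\ref{sec:rank}.

\section{Indicial ideals and formal Nilsson solutions}
\label{sec:formal}

In this section and the next, $I\subset D$ is a left ideal whose rank
\[
\rank(I)=\dim_{\CC(x)}V,\qquad V=\CC(x)\otimes_{\CC[x]}D/I,
\]
is finite. The rank is the dimension of the space of holomorphic solutions
near a generic point. We write $\NN=\{0,1,2,\dots\}$.

It is convenient to invert the variables. Set
$D'=\bigoplus_{u\in\ZZ^n}x^u\CC[\theta]$ and $I'=D'I$. Every element of $I'$
is a Laurent monomial times an element of $I$. Given $w\in\RR^n$, we say that
the term $x^uP_u(\theta)$ has \emph{exponent} $u$ and \emph{weight}
$w\cdot u$. The initial form $\inww(P)$ is the sum of the terms of smallest
weight in $P$, and $\inww(I)\subset D$ is generated by the initial forms of
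the elements of $I$.

\begin{definition}
A vector $w\in\RR^n$ is a \textbf{weight vector} for $I$ if
$\mathrm{in}_{(-w',w')}(I)$ is constant for $w'$ near $w$. We call $w$
\textbf{irrational} if its coordinates are linearly independent over $\QQ$.
\end{definition}

The Gr\"obner fan is finite and rational~\cite{ACG}, so irrational vectors
are weight vectors for every $I$. Fix a weight vector $w$. The ideal
$\inww(I)$ is homogeneous with respect to an irrational weight, and is
therefore $\ZZ^n$-graded. Thus
\[
D'\cdot\inww(I)=\bigoplus_{u\in\ZZ^n}x^u\fb,
\qquad \rank(\inww(I))=\dim_\CC\CC[\theta]/\fb,
\]
for an ideal $\fb\subset\CC[\theta]$, the \emph{indicial ideal}. The next
lemma is the familiar semicontinuity of the rank.

\begin{lemma}\label{lem:indep}
Polynomials $m_1,\dots,m_k\in\CC[\theta]$ that are linearly independent
modulo $\fb$ are $\CC(x)$-linearly independent in $V$. In particular,
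$\dim\CC[\theta]/\fb\le\rank(I)$.
\end{lemma}

\begin{proof}
A dependence in $V$ gives $\sum f_i(x)m_i\in I'$ for Laurent polynomials
$f_i$, not all zero. Any term of its initial form is a nontrivial relation
among the $m_i$ modulo $\fb$.
\end{proof}

Choose finitely many nonzero generators $b_j$ of $\fb$. Each is the initial
form of an operator
\begin{equation}\label{eq:G}
G_j=b_j(\theta)+\sum_{w\cdot u>0}x^uG_{j,u}(\theta)\in I'.
\end{equation}
For $\varepsilon>0$, let
$M_\varepsilon=\{u\in\ZZ^n\mid w\cdot u\ge\varepsilon\|u\|\}$. This is a
monoid with finitely many elements below any given weight. We fix
$M=M_\varepsilon$ with $\varepsilon$ so small that $M$ contains all exponents
of the $G_j$.

\begin{lemma}\label{lem:division}
Suppose that all terms of $P\in I'$ have weight at least $c_0$, and let
$c\in\RR$. Then $P=\sum H_jG_j+R$, where all terms of the $H_j\in D'$ have
weight at least $c_0$, and all terms of $R$ have weight greater than $c$.
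\end{lemma}

\begin{proof}
Write each term of $\inww(P)$ as $x^u\sum h_jb_j$ with $h_j\in\CC[\theta]$,
and subtract $x^u\sum h_jG_j$ from $P$. The result lies in $I'$, and is zero
or has larger minimal weight. Repeat this step. All exponents that occur lie
in $E+M$, where $E$ is the set of exponents of $P$, and $E+M$ has finitely
many elements of weight at most $c$.
\end{proof}

Let $\cP=\CC[\log x_1,\dots,\log x_n]$, and let $s_j$ act on $\cP$ as the
derivative with respect to $\log x_j$. Then
\[
b(\theta)(x^\gamma p)=x^\gamma\, b(\gamma+s)p
\qquad(\gamma\in\CC^n,\ p\in\cP).
\]
As a module over $\CC[s]=\CC[s_1,\dots,s_n]$, the space $\cP$ is the graded
dual of $\CC[s]$, and is the injective hull of
$\CC[s]/\langle s\rangle$~\cite{Nor}. In particular, the dimension of
\[
\cP_\gamma=\{p\in\cP\mid b(\gamma+s)p=0\text{ for all }b\in\fb\}
\]
is the length of $\CC[\theta]/\fb$ at the point $\gamma$.

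\begin{definition}
A \textbf{logarithmic series} is a formal sum
$\phi=\sum_\gamma x^\gamma p_\gamma$ such that the $p_\gamma\in\cP$ have
bounded degree and $\supp(\phi)=\{\gamma\mid p_\gamma\ne0\}$ lies in finitely
many cosets of $\ZZ^n$. It is a \textbf{Nilsson series in the direction of
$w$} if its support lies in finitely many translates of some
$M_\varepsilon$. It is \textbf{basic} if
$v\in\supp(\phi)\subset v+M_\varepsilon$ for some $v$ and $\varepsilon$.
The Nilsson series annihilated by $I$ form the space $\cN_w(I)$.
\end{definition}

\begin{theorem}\label{thm:lift}
Let $I$ have finite rank, and let $w$ be a weight vector for $I$.
\begin{enumerate}
\item For each $v\in\CC^n$ and $0\ne p\in\cP_v$, there is a basic Nilsson
solution $\sum_{u\in M}x^{v+u}p_u$ of $I$ with $p_0=p$.
\item Lifting in this way a basis of each $\cP_v$ gives a basis of
$\cN_w(I)$. Consequently $\dim\cN_w(I)=\rank(\inww(I))$.
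\item We have $\cN_{w'}(I)=\cN_w(I)$ for all $w'$ near $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Call $w\cdot u$ the \emph{level} of a term $x^{v+u}p_u$, and let
$0=c_0<c_1<\cdots$ be the values of $w$ on $M$. We construct finite sums
$\phi_k=\sum_{u\in M,\,w\cdot u\le c_k}x^{v+u}p_u$ such that no $G_j\phi_k$
has a term of level at most $c_k$. Start with $\phi_0=x^vp$.

Given $\phi_k$, put $c=c_{k+1}$. Each $G_j\phi_k$ is supported on $v+M$, so
its terms have level at least $c$. Fix $u\in M$ with $w\cdot u=c$, and let
$q_j\in\cP$ be the coefficient of $x^{v+u}$ in $G_j\phi_k$. We claim that,
for $h_j\in\CC[\theta]$,
\begin{equation}\label{eq:syz}
\sum h_jb_j=0\quad\Longrightarrow\quad\sum h_j(v+u+s)\,q_j=0.
\end{equation}
Indeed, $P=\sum h_jG_j\in I'$ has only terms of positive weight. By
Lemma~\ref{lem:division}, $P=\sum H_jG_j+R$, where the terms of $H_j$ have
positive weight and those of $R$ have weight greater than $c$. Hence
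$P\phi_k$ has no term of level $c$. Its coefficient at $x^{v+u}$ is
$\sum h_j(v+u+s)q_j$, which proves the claim.

By~\eqref{eq:syz}, the rule $b_j(v+u+s)\mapsto-q_j$ defines a homomorphism
from an ideal of $\CC[s]$ to $\cP$. Since $\cP$ is injective, it extends to
$\CC[s]$. So there is $p_u\in\cP$ with $b_j(v+u+s)p_u=-q_j$ for all $j$.
Adding the terms $x^{v+u}p_u$ of level $c$ to $\phi_k$ gives $\phi_{k+1}$.

The limit $\phi$ is annihilated by every $G_j$. If $P\in I$, then
Lemma~\ref{lem:division} shows that, for every $c$, the series $P\phi$ has no
terms of level at most $c$. Thus $P\phi=0$.

It remains to bound the degrees. With $p_u=0$ for $u\notin M$, we have
\begin{equation}\label{eq:rec}
b_j(v+u+s)p_u=-\sum_{w\cdot u'>0}G_{j,u'}(v+u-u'+s)\,p_{u-u'}.
\end{equation}
The ideal $\fb$ has finitely many zeros by Lemma~\ref{lem:indep}. So, beyond
some level, each $u$ has $b_j(v+u)\ne0$ for some $j$. Then $b_j(v+u+s)$
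preserves degrees, and $\deg(p_u)$ is at most the largest degree occurring at
lower levels.

(2) For $0\ne\phi\in\cN_w(I)$, let $\mu(\phi)$ be the minimum of
$\re(w\cdot\gamma)$ on $\supp(\phi)$. It is attained at finitely many
$\gamma$. For these $\gamma$, the coefficient of $x^\gamma$ in $G_j\phi$ is
$b_j(\gamma+s)p_\gamma$, so $p_\gamma\in\cP_\gamma$ and $\gamma$ is a zero of
$\fb$. Subtracting a combination of the lifts, we obtain zero or increase
$\mu(\phi)$. As $\mu$ takes finitely many values, the lifts span $\cN_w(I)$.
They are independent, because in a nontrivial combination the starting terms
with smallest $\re(w\cdot v)$ cannot cancel.

(3) If $\|w'-w\|\le\varepsilon/2$, then $w'\cdot u\ge\varepsilon\|u\|/2$ on
$M$, so $\cN_w(I)\subset\cN_{w'}(I)$. For $w'$ near $w$, the dimensions agree
by~(2).
\end{proof}

By part~(2), $\cN_w(I)$ is spanned by basic solutions. For $I=\HA$ and the
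weight vectors of~\cite{DMM}, it is therefore the space in Definition~2.6 of
that article.

\section{Convergence of Nilsson series for ideals of finite rank}
\label{sec:fuchs}

Fix a norm on $\cP$. The choice is immaterial, since degrees are bounded in
a logarithmic series.

\begin{definition}
The \textbf{domain of convergence} of $\phi=\sum x^\gamma p_\gamma$ is the
interior of the set of $x\in(\CC^*)^n$ such that
\[
\sum_\gamma\|p_\gamma\|\,e^{y\cdot\re\gamma}<\infty,
\qquad y=(\log|x_1|,\dots,\log|x_n|).
\]
We call $\phi$ \textbf{convergent} if this domain is not empty.
\end{definition}

The condition says that the coefficient of each monomial in the logarithms
converges absolutely. The domain is logarithmically convex, and $\phi$
defines a multivalued holomorphic function on it.

\begin{lemma}\label{lem:sum}
A Nilsson series in the direction of $w$ is convergent if and only if
$\|p_\gamma\|$ grows at most exponentially in $\|\gamma\|$. In that case its
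domain contains $\exp(-tw)$ for all $t\gg0$, and its sum is zero only if the
series is zero.
\end{lemma}

\begin{proof}
The assertions on convergence follow from $w\cdot u\ge\varepsilon\|u\|$ on
$M_\varepsilon$. Let $\phi\ne0$ be convergent, and let $\phi_0$ be the finite
sum of its terms for which $\re(w\cdot\gamma)$ takes its minimal value $\mu$.
Regard both as functions of $z=\log x$, and choose $z$ in the domain with
$\phi_0(z)\ne0$. As $t\to\infty$,
\[
e^{t\mu}\phi(z-tw)=e^{t\mu}\phi_0(z-tw)+o(1).
\]
The first term on the right is a nonzero exponential polynomial in $t$ with
purely imaginary frequencies, so it does not tend to zero.
\end{proof}

The following is a version of the Fuchs condition for a single direction.

\begin{definition}
An operator $b(\theta)+\sum_{w\cdot u>0}x^uF_u(\theta)\in D'$ is
\textbf{$w$-Fuchsian} if $b\ne0$ and $\deg(F_u)\le\deg(b)$ for all $u$. Its
\textbf{symbol} is the top degree form of $b$. The ideal $I$ is
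\textbf{$w$-Fuchsian} if $I'$ contains $w$-Fuchsian operators whose symbols
have no common zero in $\CC^n\smallsetminus\{0\}$.
\end{definition}

\begin{lemma}\label{lem:fuchs}
If $w$ is a weight vector for $I$ and $I$ is $w$-Fuchsian, then
$\rank(\inww(I))=\rank(I)$ and every element of $\cN_w(I)$ is convergent.
\end{lemma}

\begin{proof}
By the Nullstellensatz, there is $k\ge1$ such that every monomial
$\theta^\alpha$ of degree $k$ is a combination of the symbols with
homogeneous coefficients of complementary degree. The same combination of the
operators is a $w$-Fuchsian operator $F_\alpha\in I'$ with symbol
$\theta^\alpha$.

As in the classical theory of regular singularities, we construct a finitely
generated module that is stable under the $\theta_j$. Localize the ring
$\CC\oplus\bigoplus_{w\cdot u>0}\CC x^u$ at the maximal ideal spanned by its
nonconstant monomials. This gives a local ring $(\cO,\fm)$ inside $\CC(x)$,
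stable under the derivations $\theta_j$. Let $W\subset V$ be the $\cO$-span
of the monomials in $\theta$ of degree less than $k$. The relations
$F_\alpha$ say that $(\mathrm{Id}+B)(\theta^\alpha)_\alpha$ has entries in
$W$, for a square matrix $B$ with entries in $\fm$. Since $\mathrm{Id}+B$ is
invertible over $\cO$, all monomials of degree $k$ lie in $W$. Hence $W$ is
stable under the $\theta_j$, contains the image of $\CC[\theta]$, and spans
$V$ over $\CC(x)$.

The map $\CC[\theta]\to W/\fm W$ is onto. It kills $\fb$, by the relations
$h(\theta)G_j$ with $h\in\CC[\theta]$. By Nakayama's lemma, $W$ is generated
by $\dim\CC[\theta]/\fb$ elements. So $\rank(I)\le\dim\CC[\theta]/\fb$, and
Lemma~\ref{lem:indep} gives equality.

Now let $\sum_{u\in M}x^{v+u}p_u$ be a basic solution with $\deg(p_u)\le m$.
Given $u$, choose $i$ with $|u_i|$ maximal, and write the
recurrence~\eqref{eq:rec} for the operator $F_\alpha$ with symbol
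$\theta_i^k$ in place of $G_j$. On polynomials of degree at most $m$, the
operator on the left is $u_i^k(\mathrm{Id}+O(\|u\|^{-1}))$, and those on the
right have norm $O(\|u\|^k)$. Thus there are a constant $C$ and a finite set
$E$ of vectors of positive weight such that
\[
\|p_u\|\le C\sum_{u'\in E}\|p_{u-u'}\|
\]
for all but finitely many $u\in M$. Choose $t>0$ with
$C\sum_{u'\in E}e^{-tw\cdot u'}\le1$. Induction on the level gives
$\|p_u\|\le C'e^{tw\cdot u}$, and Lemma~\ref{lem:sum} applies.
\end{proof}

\begin{theorem}\label{thm:fuchs}
Let $I$ have finite rank, and let $w$ be a weight vector for $I$. The
following are equivalent.
\begin{enumerate}
\item $\rank(\inww(I))=\rank(I)$.
\item $\dim\cN_w(I)=\rank(I)$.
\item The elements of $\cN_w(I)$ converge on a common nonempty open set, and
near a generic point of this set their sums are all the holomorphic solutions
of $I$.
\end{enumerate}
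If $w$ is irrational, these conditions hold if and only if $I$ is
$w$-Fuchsian.
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:lift}, and (3)
implies (2) by Lemma~\ref{lem:sum}.

Assume (1). By Theorem~\ref{thm:lift}(3), we may take $w$ irrational. Let
$m_1,\dots,m_\ell\in\CC[\theta]$ represent a basis of $\CC[\theta]/\fb$. They
form a basis of $V$, by (1) and Lemma~\ref{lem:indep}. Choose $k\ge1$ larger
than all their degrees. For each $j$, there are Laurent polynomials $g\ne0$
and $f_i$ with
\[
P=g\,\theta_j^k-\sum_if_im_i\in I'.
\]
Since $w$ is irrational, the initial form of $P$ is a single term
$x^u(c\,\theta_j^k-\sum c_im_i)$, and it lies in $x^u\fb$. The $m_i$ are
independent modulo $\fb$, so $c\ne0$. Therefore $c^{-1}x^{-u}P$ is
$w$-Fuchsian with symbol $\theta_j^k$, and $I$ is $w$-Fuchsian. Now (3)
follows from (2) and Lemmas~\ref{lem:sum} and~\ref{lem:fuchs}. Together with
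Lemma~\ref{lem:fuchs}, this argument also proves the last assertion.
\end{proof}

\section{Logarithmic $A$-hypergeometric series and their supports}
\label{sec:supports}

From now on $I=\HA$. We make no assumption on $\pos(A)$ or on $\beta$.

\subsection{Coefficients}
A \emph{class} is a coset $\Lambda$ of $\ker_\ZZ(A)$ in
$\{\gamma\in\CC^n\mid A\gamma=\beta\}$. For $\gamma\in\CC^n$ and
$\sigma\subset\{1,\dots,n\}$, set
\[
\sigma(\gamma)=\{j\mid\gamma_j\notin\NN\},\qquad
s^\sigma=\prod_{j\in\sigma}s_j,\qquad
J_\Lambda=\langle s^{\sigma(\gamma)}\mid\gamma\in\Lambda\rangle\subset\CC[s].
\]
Let $\langle As\rangle$ be the ideal generated by the entries of $As$.

For $c\in\CC$, put $e_c(t)=1/\Gamma(c+t+1)$ if $c\notin\ZZ_{<0}$, and
$e_c(t)=1/(t\,\Gamma(c+t+1))$ otherwise. These are invertible power series in
$t$, and
\begin{equation}\label{eq:e}
e_{c-1}(t)=(c+t)\,e_c(t)\quad(c\ne0),\qquad e_{-1}(t)=e_0(t).
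\end{equation}
The product $e_\gamma=\prod_je_{\gamma_j}(s_j)$ acts invertibly on $\cP$ and
preserves degrees.

The part of a logarithmic series solution that lies over one coset of $\ZZ^n$
is again a solution, so we may treat one coset at a time. The next
proposition is a reformulation of the description by coefficient modules
in~\cite{Oku}; see also the earlier work cited there. We include the short
proof.

\begin{proposition}\label{prop:hom}
A solution of $\HA$ supported on one coset of $\ZZ^n$ is supported on a class
$\Lambda$. The solutions supported on $\Lambda$ are exactly the series
\[
\sum_{\gamma\in\Lambda}x^\gamma e_\gamma\,\lambda(s^{\sigma(\gamma)}),
\qquad
\lambda\in\Hom_{\CC[s]}\bigl(J_\Lambda/\langle As\rangle J_\Lambda,\cP\bigr).
\]
\end{proposition}

\begin{proof}
Write $\phi=\sum x^\gamma e_\gamma q_\gamma$. The Euler equations read
$(A\gamma-\beta+As)q_\gamma=0$. Since the $s_j$ lower degrees, they mean that
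$A\gamma=\beta$ whenever $q_\gamma\ne0$, and that $\langle As\rangle$
annihilates each $q_\gamma$. By~\eqref{eq:e}, for $u\in\NN^n$,
\[
\partial^u(x^\gamma e_\gamma q)
=x^{\gamma-u}e_{\gamma-u}\,s^{\sigma(\gamma-u)\smallsetminus\sigma(\gamma)}q.
\]
If $\gamma,\gamma'\in\Lambda$ and $r=\gamma-\gamma'$, then
$\delta=\gamma-r_+=\gamma'-r_-$ satisfies
$\sigma(\delta)=\sigma(\gamma)\cup\sigma(\gamma')$. So the binomial equations
amount to
\begin{equation}\label{eq:taylor}
s^{\sigma(\gamma')\smallsetminus\sigma(\gamma)}q_\gamma
=s^{\sigma(\gamma)\smallsetminus\sigma(\gamma')}q_{\gamma'}
\qquad(\gamma,\gamma'\in\Lambda).
\end{equation}
The syzygies of a family of monomials are generated by the pairwise ones.
Hence~\eqref{eq:taylor} holds exactly when
$s^{\sigma(\gamma)}\mapsto q_\gamma$ defines a homomorphism on $J_\Lambda$.
\end{proof}

By a \emph{complex} we mean a family of subsets of $\{1,\dots,n\}$, possibly
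void, that is closed under taking subsets. For a logarithmic series solution
$\phi$, let $\Sigma(\phi)$ be the complex generated by the sets
$\sigma(\gamma)$ with $\gamma\in\supp(\phi)$. For a complex $\Sigma$, let
$\Sol(\Sigma)$ be the space of solutions with $\Sigma(\phi)\subset\Sigma$,
and define
\[
Q_\Lambda(\Sigma)=J_\Lambda\big/\bigl(\langle As\rangle J_\Lambda+
\langle s^{\sigma(\gamma)}\mid\gamma\in\Lambda,\
\sigma(\gamma)\notin\Sigma\rangle\bigr).
\]
This module is graded and finitely generated, so
$\Hom_{\CC[s]}(Q_\Lambda(\Sigma),\cP)$ is its graded dual.
Proposition~\ref{prop:hom} gives
\begin{equation}\label{eq:dim}
\dim\Sol(\Sigma)=\sum_\Lambda\dim Q_\Lambda(\Sigma).
\end{equation}

If $\sigma$ indexes $d$ independent columns of $A$, write
$\vol(\sigma)=|\det A_\sigma|$. We say that a class $\Lambda$ \emph{meets}
$\sigma$ if $\sigma(\gamma)\subset\sigma$ for some $\gamma\in\Lambda$.

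\begin{lemma}\label{lem:count}
Let $\Sigma$ be a complex whose members index independent columns. Each
$d$-element set $\sigma\in\Sigma$ is met by exactly $\vol(\sigma)$ classes.
Moreover, $\dim Q_\Lambda(\Sigma)$ is at least the number of $d$-element sets
in $\Sigma$ that $\Lambda$ meets.
\end{lemma}

\begin{proof}
A vector $\gamma$ with $A\gamma=\beta$ and $\sigma(\gamma)\subset\sigma$ is
determined by its coordinates outside $\sigma$, which are arbitrary elements
of $\NN$. Two such vectors are in the same class exactly when their sums
$\sum_{j\notin\sigma}\gamma_ja_j$ agree in $\ZZ^d/\ZZ A_\sigma$. This finite
group has order $\vol(\sigma)$ and is generated by the $a_j$, which proves the
first assertion.

Let $\overline J$ be the image of $J_\Lambda$ in
$\bigoplus_\sigma\CC[s]/\langle s_j\mid j\notin\sigma\rangle$, where $\sigma$
runs over the $d$-element sets in $\Sigma$ met by $\Lambda$. Each summand is
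free of rank one over the polynomial ring $\CC[As]$. The submodule
$\overline J$ has full rank, since $s^\sigma\in J_\Lambda$ has nonzero image
in exactly one summand. Finally,
$\overline J/\langle As\rangle\overline J$ is a quotient of
$Q_\Lambda(\Sigma)$, and its dimension is at least the rank of $\overline J$
by the graded Nakayama lemma.
\end{proof}

\subsection{Supports and triangulations}
Consider the rational cones
\[
R_\sigma=\{r\in\ker_\RR(A)\mid r_j\ge0\text{ for all }j\notin\sigma\}
\]
and the two complexes
\[
\Delta_w=\{\sigma\mid w\cdot r>0\text{ for all }0\ne r\in R_\sigma\},\qquad
\Phi=\{\sigma\mid\one\cdot r\ge0\text{ for all }r\in R_\sigma\}.
\]
By Farkas' lemma, $\sigma\in\Phi$ if and only if there is $h\in\RR^d$ with
$h\cdot a_j\le1$ for all $j$ and with equality for $j\in\sigma$. That is, the
columns indexed by $\sigma$ lie on a face of $\conv(0,a_1,\dots,a_n)$ that
does not contain the origin.

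\begin{lemma}\label{lem:support}
The support of a logarithmic series solution $\phi$ of $\HA$ is a finite
union of sets $v+(R_\sigma\cap\ZZ^n)$ with $\sigma\in\Sigma(\phi)$, in which
every maximal member of $\Sigma(\phi)$ occurs. Consequently
$\cN_w(\HA)=\Sol(\Delta_w)$.
\end{lemma}

\begin{proof}
Let $\gamma\in\supp(\phi)$ lie in the class $\Lambda$, and put
$\sigma=\sigma(\gamma)$. By~\eqref{eq:taylor}, $\supp(\phi)$ contains
\[
\{\gamma'\in\Lambda\mid\sigma(\gamma')\subset\sigma\}
=\gamma+\{u\in\ker_\ZZ(A)\mid u_j\ge-\gamma_j\text{ for }j\notin\sigma\}.
\]
These $u$ are the lattice points of a rational polyhedron with recession cone
$R_\sigma$. By Gordan's lemma, they form a finite union of translates of
$R_\sigma\cap\ZZ^n$. Only finitely many pairs $(\Lambda,\sigma)$ occur, so the
first assertion follows. A translate of $R_\sigma\cap\ZZ^n$ is covered by
finitely many translates of $M_\varepsilon$ exactly when
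$w\cdot r\ge\varepsilon\|r\|$ on $R_\sigma$. This gives the second assertion.
\end{proof}

Put $a_0=0$, and let $\widehat A$ be the matrix with columns $(1,a_j)$ for
$0\le j\le n$. Its kernel consists of the vectors $(-\one\cdot r,r)$ with
$Ar=0$. Let $\widehat\Delta_w$ be the complex on $\{0,\dots,n\}$ defined in
the same way as $\Delta_w$, using $\widehat A$ and $(0,w)$. Directly from the
definitions,
\begin{equation}\label{eq:link}
\sigma\in\Delta_w\quad\Longleftrightarrow\quad
\sigma\cup\{0\}\in\widehat\Delta_w.
\end{equation}

\begin{convention}
As in~\cite{DMM}, a weight vector $w$ for $\HA$ is also required to be such
that the heights $(0,w)$ induce a triangulation of $a_0,\dots,a_n$.
\end{convention}

Irrational vectors have this property, so nothing is lost, by
Theorem~\ref{thm:lift}(3). By linear programming duality, the triangulation
is $\widehat\Delta_w$. It does not change under small perturbations of $w$.
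By~\eqref{eq:link}, either $\Delta_w$ is void, or the cones $\pos(A_\sigma)$
with $\sigma\in\Delta_w$ form a simplicial fan with support $\pos(A)$.

\begin{definition}
A weight vector $w$ is \textbf{central} if every maximal simplex of
$\widehat\Delta_w$ contains the index $0$.
\end{definition}

\begin{lemma}\label{lem:central}
A weight vector $w$ is central if and only if $\Delta_w$ is not void and
$\Delta_w\subset\Phi$. All weight vectors sufficiently close to $\one$ are
central.
\end{lemma}

\begin{proof}
Let $w$ be central, and let $\sigma\in\Delta_w$ be maximal. The only maximal
simplex of $\widehat\Delta_w$ containing $\sigma$ is $\sigma\cup\{0\}$. So
$\sigma$ lies on a facet of $\conv(a_0,\dots,a_n)$. This facet misses the
origin, because $A_\sigma$ is invertible. Thus $\sigma\in\Phi$.

Conversely, assume that $\Delta_w\subset\Phi$ is not void. A point $z$ of
$\conv(a_0,\dots,a_n)$ can be written as $\sum_{j\in\sigma}z_ja_j$ with
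$\sigma\in\Delta_w$ and $z_j\ge0$. With $h$ as in the description of $\Phi$,
we get $\sum z_j=h\cdot z\le1$. So the simplices containing $0$ cover the
polytope, and $w$ is central.

For each $\sigma\notin\Phi$, fix $r\in R_\sigma$ with $\one\cdot r<0$. If $w$
is close to $\one$, then $w\cdot r<0$, so $\sigma\notin\Delta_w$. Also
$\emptyset\in\Delta_w$, since $w$ is positive.
\end{proof}

For positive $w$, the complex $\Delta_w$ is determined by the initial ideal
of the toric ideal, by Theorem~8.3 in~\cite{Stu}. Hence all perturbations of
$\one$ in the sense of~\cite{DMM} are central. The converse fails. For
$A=[1\ 2\ 3]$, the weight vectors near $(1,3,1)$ are central. Their initial
toric ideal contains $\partial_2$, which is not the case for any weight near
$\one$.

\section{Domains of convergence of hypergeometric Nilsson series}
\label{sec:domains}

For a complex $\Sigma$, define, with the convention $0^0=1$,
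\[
\Omega(\Sigma)=\Bigl\{x\in(\CC^*)^n\ \Big|\
\prod_j|x_j|^{r_j}<\prod_j|r_j|^{r_j}\ \text{ for all }
0\ne r\in\bigcup_{\sigma\in\Sigma}R_\sigma\text{ with }\one\cdot r=0\Bigr\}.
\]
Put $\eta(r)=\sum_jr_j\log|r_j|$. In the coordinates $y=\log|x|$, the
inequalities read $y\cdot r<\eta(r)$. The function $\eta$ is continuous, and
it is homogeneous of degree one on $\one\cdot r=0$. By compactness,
$\Omega(\Sigma)$ is open, and if $\Sigma\subset\Delta_w$ it contains
$\exp(-tw)$ for $t\gg0$.

The proof of the next theorem follows Horn's classical use of Stirling's
formula; compare~\cite{NPT}. Proposition~\ref{prop:hom} and
Lemma~\ref{lem:support} let us apply it in the presence of logarithms and
resonance.

\begin{theorem}\label{thm:domain}
Let $A$ and $\beta$ be arbitrary, and let $\phi$ be a logarithmic series
solution of $\HA$. If $\Sigma(\phi)\not\subset\Phi$, then $\phi$ is not
convergent. If $\Sigma(\phi)\subset\Phi$, then its domain of convergence is
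exactly $\Omega(\Sigma(\phi))$.
\end{theorem}

\begin{proof}
Write $\phi=\sum x^\gamma p_\gamma$ with $p_\gamma=e_\gamma q_\gamma$ and
$\deg(p_\gamma)\le m$. By Lemma~\ref{lem:support}, it is enough to study the
sum over one set $v+(R_\sigma\cap\ZZ^n)\subset\supp(\phi)$.

Fix $c\in\CC$. By~\eqref{eq:e}, the quotient $e_{c+k}(t)/e_c(t)$ equals
$\prod_{0<i\le k}(c+i+t)^{-1}$ for $k\ge0$, and $\prod_{k<i\le0}(c+i+t)$ for
$k<0$. In both products, a factor with $c+i=0$ is omitted. Write the quotient
as $\kappa_kU_k(t)$ with $U_k(0)=1$. Stirling's formula gives
\[
\log|\kappa_k|=k-k\log|k|+O(\log(2+|k|)).
\]
On polynomials of degree at most $m$, each operator $(1+s_j/(c+i))^{\pm1}$
has norm at most $1+C/(1+|i|)$. So the norms of $U_k(s_j)$ and of its inverse
grow at most polynomially in $|k|$. By Proposition~\ref{prop:hom}, $q_\gamma$
takes finitely many values on $\supp(\phi)$, all nonzero. Therefore, for
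fixed $y$ and for $r\in R_\sigma\cap\ZZ^n$,
\begin{equation}\label{eq:growth}
\log\bigl(\|p_{v+r}\|e^{y\cdot r}\bigr)=\psi_y(r)+O(\log(2+\|r\|)),
\qquad\psi_y(r)=y\cdot r+\one\cdot r-\eta(r).
\end{equation}
For $t>0$, we have
\begin{equation}\label{eq:scale}
\psi_y(tr)=t\bigl(\psi_y(r)-(\one\cdot r)\log t\bigr).
\end{equation}

If $\sigma\notin\Phi$, there is an integer vector $r\in R_\sigma$ with
$\one\cdot r<0$. For every $y$, the terms indexed by the multiples of $r$ are
then unbounded, and the sum diverges.

Let $\sigma\in\Phi$. Suppose that $y\cdot r<\eta(r)$ for all nonzero
$r\in R_\sigma$ with $\one\cdot r=0$. On the compact set of unit vectors in
$R_\sigma$ we have $\one\cdot r\ge0$, and $\psi_y(r)<0$ where
$\one\cdot r=0$. So there is $T>0$ with $\psi_y(r)-T\,\one\cdot r<-1/T$ on
this set. By~\eqref{eq:scale}, $\psi_y(r)\le-\|r\|/T$ for all $r\in R_\sigma$
with $\|r\|\ge e^T$. The sum converges by~\eqref{eq:growth}.

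Conversely, suppose that the sum converges at $y$. By~\eqref{eq:growth}
and~\eqref{eq:scale}, $y\cdot r\le\eta(r)$ for all integer vectors
$r\in R_\sigma$ with $\one\cdot r=0$. By homogeneity and continuity, the same
holds for all such real $r$. If the sum converges in a neighborhood of $y$,
these inequalities are strict for $r\ne0$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:support} and Theorem~\ref{thm:domain}, a basic Nilsson
solution $\sum x^{v+u}p_u$ is convergent if and only if $\one\cdot u$ is
bounded below on its support. The condition that $\one\cdot u\ge0$ for almost
all $u$, which appears in Theorems~6.2 and~6.5 of~\cite{DMM}, is thus
sufficient but not necessary. For instance, all four series in Example~6.8
of~\cite{DMM} converge, because $h=(1,1/2)$ shows that $\{2,4\}\in\Phi$. This
agrees with Corollary~2.6 in~\cite{FF2}.
\end{remark}

Let $\Sigma_w(\beta)$ be the complex generated by the sets $\sigma(\gamma)$
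such that $s^{\sigma(\gamma)}$ is nonzero in $Q_\Lambda(\Delta_w\cap\Phi)$,
where $\Lambda$ is the class of $\gamma$.

\begin{corollary}\label{cor:convergent}
For all $A$, $\beta$ and weight vectors $w$, the space of convergent elements
of $\cN_w(\HA)$ is $\Sol(\Delta_w\cap\Phi)$. Its dimension is
$\sum_\Lambda\dim Q_\Lambda(\Delta_w\cap\Phi)$. The intersection of the
domains of convergence of its elements is $\Omega(\Sigma_w(\beta))$, and this
set contains the nonempty open set $\Omega(\Delta_w\cap\Phi)$.
\end{corollary}

\begin{proof}
The first two assertions follow from Lemma~\ref{lem:support},
Theorem~\ref{thm:domain} and~\eqref{eq:dim}. Each nonzero element of
$Q_\Lambda(\Delta_w\cap\Phi)$ has nonzero image under some homomorphism to
$\cP$. So $\Sigma_w(\beta)$ is the union of the complexes $\Sigma(\phi)$ for
$\phi\in\Sol(\Delta_w\cap\Phi)$, and Theorem~\ref{thm:domain} gives the rest.
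\end{proof}

By Lemma~\ref{lem:count}, only finitely many classes contribute. For example,
let $A=[1\ 2]$ and let $w$ be near $(1,3)$. Then
$\Delta_w\cap\Phi=\{\emptyset\}$. There is one independent convergent Nilsson
solution if $\beta\in\NN$, and none otherwise.

We now show that, for central $w$, the set $\Omega(\Delta_w)$ cannot be
enlarged. The proof uses the localization sum for piecewise polynomials on a
fan, as in~\cite{Bri}.

\begin{proposition}\label{prop:sharp}
Let $w$ be central, and assume that
\begin{equation}\label{eq:nonres}
\beta\notin\NN A+\CC G\quad\text{for every proper face $G$ of $\pos(A)$}.
\end{equation}
Then $\Omega(\Sigma_w(\beta))=\Omega(\Delta_w)$.
\end{proposition}

\begin{proof}
We have $\Delta_w\cap\Phi=\Delta_w$. For a maximal $\sigma\in\Delta_w$ and
$\xi\in\CC^d$, let $z_\sigma(\xi)\in\CC^n$ be the vector supported on $\sigma$
with $Az_\sigma(\xi)=\xi$. For a class $\Lambda$ and $g\in J_\Lambda$, set
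\[
\pi(g)(\xi)=\sum_{\sigma\in\Delta_w\text{ maximal}}
\frac{g(z_\sigma(\xi))}{\vol(\sigma)\prod_{j\in\sigma}z_\sigma(\xi)_j}.
\]
We claim that $\pi(g)$ is a polynomial. Each summand has at most simple
poles, along the hyperplanes spanned by the walls
$\tau=\sigma\smallsetminus\{i\}$. By Cramer's rule,
$\vol(\sigma)z_\sigma(\xi)_i=\pm\det(A_\tau,\xi)$, where the sign is that of
$\det(A_\tau,a_i)$. An interior wall lies in two maximal cones. They are on
opposite sides of it, and their functions $z_\sigma$ agree on its span, so the
two residues cancel. A boundary wall $\tau$ lies in a proper face of
$\pos(A)$. By~\eqref{eq:nonres}, it contains no $\sigma(\gamma)$ with
$A\gamma=\beta$. So $g$ vanishes on the vectors supported on $\tau$, and the
residue is zero. This proves the claim.

We have $\pi((As)_ig)=\xi_i\pi(g)$, and $\pi(g)=0$ if $g$ is divisible by
$s^\tau$ for some $\tau\notin\Delta_w$. Hence $g\mapsto\pi(g)(0)$ is a linear
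form on $Q_\Lambda(\Delta_w)$. Suppose that $\gamma\in\Lambda$ and that
$\sigma(\gamma)$ lies in a maximal $\sigma\in\Delta_w$. Then $s^\sigma$ is a
multiple of $s^{\sigma(\gamma)}$, and $\pi(s^\sigma)=1/\vol(\sigma)$. It
follows that $\sigma(\gamma)\in\Sigma_w(\beta)$.

Finally, let $\sigma\in\Delta_w$ be maximal and $r\in R_\sigma\cap\ZZ^n$.
Choose $\gamma$ with $A\gamma=\beta$ and $\sigma(\gamma)\subset\sigma$. For
large $t\in\NN$, the set $\tau=\sigma(\gamma+tr)$ lies in $\sigma$ and
contains every $j$ with $r_j<0$. So $\tau\in\Sigma_w(\beta)$ and
$r\in R_\tau$. Taking closures, we see that the cones indexed by
$\Sigma_w(\beta)$ and by $\Delta_w$ have the same union.
\end{proof}

Condition~\eqref{eq:nonres} holds for all nonresonant $\beta$, and it is
empty if $\pos(A)=\RR^d$. It cannot simply be dropped. For the Gauss system
with binomial $\partial_1\partial_4-\partial_2\partial_3$ and $\beta=0$, the
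solutions are spanned by $1$ and $\log(x_1x_4/x_2x_3)$, which converge on the
whole torus. When~\eqref{eq:nonres} fails, we do not have a closed formula for
$\Sigma_w(\beta)$, and it must be computed from the finite dimensional modules
$Q_\Lambda(\Delta_w)$.

\section{The rank of $\HA$ via its Nilsson solutions}
\label{sec:rank}

In the following statement, the volume of a maximal simplex $\sigma$ of
$\widehat\Delta_w$ is $|\det\widehat A_\sigma|$.

\begin{theorem}\label{thm:main}
Let $A$ be any integer matrix whose columns generate $\ZZ^d$, let
$\beta\in\CC^d$, and let $w\in\RR^n$ be a weight vector for $\HA$.
\begin{enumerate}
\item If $w$ is central, then $\dim\cN_w(\HA)=\rank(\HA)$, and every element
of $\cN_w(\HA)$ converges on $\Omega(\Delta_w)$. The largest common domain of
convergence is $\Omega(\Sigma_w(\beta))$. It equals $\Omega(\Delta_w)$
whenever~\eqref{eq:nonres} holds.
\item In general,
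\[
\rank(\HA)-\dim\cN_w(\HA)\ \ge
\sum_{\substack{\sigma\in\widehat\Delta_w\text{ maximal}\\0\notin\sigma}}
\vol(\sigma).
\]
\end{enumerate}
In particular, for each $\beta$, the Nilsson solutions in the direction of $w$
give all the holomorphic solutions of $\HA$ if and only if $w$ is central.
\end{theorem}

The first part needs no homogenization. It rests on the following lemma.

\begin{lemma}\label{lem:HAfuchs}
If $w$ is central, then $\HA$ is $w$-Fuchsian.
\end{lemma}

\begin{proof}
Let $\tau\notin\Delta_w$. The vector $\sum_{j\in\tau}a_j$ lies in
$\pos(A_\sigma)$ for some $\sigma\in\Delta_w$. Clearing denominators, we find
$u,u'\in\NN^n$ with $Au=Au'$, where $u$ has support $\tau$ and $u'$ is
supported on $\sigma$. Then $r=u-u'$ lies in $R_\sigma$, and $r\ne0$ because
$\tau\not\subset\sigma$. Hence $w\cdot r>0$, and $\one\cdot r\ge0$ by
Lemma~\ref{lem:central}. Therefore
\[
x^u(\partial^u-\partial^{u'})=x^u\partial^u-x^r\cdot x^{u'}\partial^{u'}
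\]
is $w$-Fuchsian with symbol $\theta^u$. The Euler operators are $w$-Fuchsian,
and their symbols are the entries of $A\theta$. A common zero $z$ of all these
symbols has its support in $\Delta_w$ and satisfies $Az=0$. The members of
$\Delta_w$ index independent columns, so $z=0$.
\end{proof}

For the second part we use the homogenized system, following the idea of
Section~7 in~\cite{DMM}. The equality of ranks that is assumed there as a known
result for strongly convex cones is obtained here in the course of the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equality in (1) follows from Lemmas~\ref{lem:HAfuchs} and~\ref{lem:fuchs}
and Theorem~\ref{thm:lift}. The assertions on domains follow from
Lemma~\ref{lem:central}, Corollary~\ref{cor:convergent} and
Proposition~\ref{prop:sharp}.

To prove (2), consider the vectors $\gamma$ such that $A\gamma=\beta$ and
$\sigma(\gamma)$ indexes independent columns of $A$. There are countably many.
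Choose $\beta_0\in\CC$ such that $\beta_0-\one\cdot\gamma\notin\ZZ$ for all of
them, and put $\widehat H=H_{\widehat A}(\beta_0,\beta)$. This choice does not
involve $w$. The map
$\gamma\mapsto\widehat\gamma=(\beta_0-\one\cdot\gamma,\gamma)$ induces a
bijection $\Lambda\mapsto\widehat\Lambda$ between the classes of the two
systems.

We may assume that $w$ is irrational. For suitable $c$, the vector
$\widehat w=(0,w)+c(1,\dots,1)$ is irrational too. The kernel of $\widehat A$
is orthogonal to $(1,\dots,1)$. So the complex attached to $\widehat A$ and
$\widehat w$ is $\widehat\Delta_w$, and $\widehat w$ is central for
$\widehat A$ by Lemma~\ref{lem:central}. Part (1), Lemma~\ref{lem:support}
and~\eqref{eq:dim} give
\[
\rank(\widehat H)=\sum_\Lambda\dim Q_{\widehat\Lambda}(\widehat\Delta_w).
\]

Call $\Lambda$ \emph{special} if $\beta_0-\one\cdot\gamma\in\ZZ$ for one, and
hence every, $\gamma\in\Lambda$. If $\Lambda$ is not special, then
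$\sigma(\widehat\gamma)=\sigma(\gamma)\cup\{0\}$ for all $\gamma\in\Lambda$.
By~\eqref{eq:link},
\[
Q_{\widehat\Lambda}(\widehat\Delta_w)\cong
Q_\Lambda(\Delta_w)\otimes_{\CC[s]}
\CC[s_0,s]/\langle s_0+s_1+\dots+s_n\rangle\cong Q_\Lambda(\Delta_w).
\]
If $\Lambda$ is special, then every $\sigma(\gamma)$ with $\gamma\in\Lambda$
indexes dependent columns, by the choice of $\beta_0$. So none of these sets
lies in $\Delta_w$, and $Q_\Lambda(\Delta_w)=0$. It follows that
\begin{equation}\label{eq:split}
\rank(\widehat H)=\dim\cN_w(\HA)+
\sum_{\Lambda\text{ special}}\dim Q_{\widehat\Lambda}(\widehat\Delta_w).
\end{equation}

First apply~\eqref{eq:split} to a central weight vector, which exists by
Lemma~\ref{lem:central}. For such a vector,
$\sigma(\widehat\gamma)\in\widehat\Delta_w$ implies
$\sigma(\gamma)\in\Delta_w$. The special classes then contribute nothing, and
part (1) yields
\begin{equation}\label{eq:ranks}
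\rank(\widehat H)=\rank(\HA).
\end{equation}

Now return to the given $w$. Let $\sigma$ be a maximal simplex of
$\widehat\Delta_w$ with $0\notin\sigma$. If $\widehat\Lambda$ meets $\sigma$,
then $\widehat\gamma_0\in\NN$ for some $\gamma\in\Lambda$, so $\Lambda$ is
special. By Lemma~\ref{lem:count}, applied to $\widehat A$, the sum
in~\eqref{eq:split} is at least the sum of the volumes of all such $\sigma$.
Together with~\eqref{eq:ranks}, this proves (2). The last assertion follows
from Theorem~\ref{thm:fuchs}.
\end{proof}

Equation~\eqref{eq:ranks} extends Berkesch's theorem, Theorem~7.5
in~\cite{DMM}, to cones that contain lines.

\begin{corollary}
For all $A$ and $\beta$, we have
$\rank(\HA)=\rank(H_{\widehat A}(\beta_0,\beta))$ for every $\beta_0$ outside a
countable set.\qed
\end{corollary}

\begin{example}
Let
\[
A=\begin{bmatrix}-1&0&1&0\\1&1&1&-1\end{bmatrix},
\]
so that $\pos(A)=\RR^2$, and let $w$ be a weight vector near $(2,1,2,1)$. The
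maximal members of $\Delta_w$ are $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ and
$\{1,4\}$. They lie on the edges of the triangle $\conv(a_1,a_3,a_4)$, so $w$
is central. The vectors $r\in\ker_\RR(A)$ with $\one\cdot r=0$ are the
multiples of $(1,-2,1)$, and exactly the nonnegative multiples lie in a cone
$R_\sigma$ with $\sigma\in\Delta_w$. By Theorem~\ref{thm:main}, for every
$\beta\in\CC^2$ the Nilsson solutions in the direction of $w$ give all
holomorphic solutions of $\HA$. Their largest common domain of convergence in
$(\CC^*)^4$ is $\{4|x_1x_3|<|x_2|^2\}$.
\end{example}

\end{document}
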